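\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\opt}{\textsf{Opt}}
\newcommand{\age}{\textsf{Age}}
\newcommand{\flush}{\textsf{Flush}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\ex}{ex}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Companion Caching with One Random Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the bounds of Mendel and Seiden for the
$(n,k)$-companion cache, which joins a $k$-way set-associative cache to a
fully associative cache of size $n$. Let $K=(n+1)(k+1)-1$. The deterministic
competitive ratio is $K$, and the randomized ratio lies between $H_K$ and
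$3H_K$. This implies their $O(\log n\log k)$ bound, as well as the later
$O(\log n+\log k)$ bound of Buchbinder, Chen and Naor. The randomized
algorithm sorts the items by a two-bit age and breaks ties by a fixed random
order. Its analysis uses one potential function.
\end{abstract}

\section{Introduction}

Hardware caches usually restrict the places in which an item may be stored.
The companion cache of Brehob et al.~\cite{BETW03} is a basic model of such a
restriction. Its randomized competitive ratio is known up to a constant
factor, but the known proofs are much more involved than their counterparts
for ordinary paging. The purpose of this paper is to supply an elementary one.

\paragraph*{Problem Description:}
Every memory item has one of $m$ types. Each type owns $k$ slots of the
\emph{main cache}, and all types share the $n$ slots of the \emph{companion
cache}. Requests arrive online, and a requested item that is missing from the
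cache must be loaded at unit cost. We compare the total cost with that of an
optimal offline algorithm. Throughout,
\[
 K=(n+1)(k+1)-1,\qquad H_K=1+\tfrac12+\dots+\tfrac1K=\Theta(\log n+\log k),
\]
where logarithms in asymptotic bounds are taken to be at least~$1$.

\paragraph*{Previous Results:}
For paging with $K$ slots, the deterministic ratio is $K$~\cite{ST85}, and
randomized marking comes within a factor of two of the lower bound
$H_K$~\cite{FKLMSY91}. Brehob et al.~\cite{BETW03} treated deterministic
companion caching with $k=1$. For general $k$, Mendel and Seiden~\cite{MS04}
determined the deterministic ratio and proved a randomized upper bound of
$O(\log n\log k)$. That proof uses two partitions of the requests into phases,
two amortized lower bounds on the optimum, and separate algorithms for $k<n$
and $k\ge n$.

Buchbinder, Chen and Naor~\cite{BCN14} obtained the optimal order
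$O(\log n+\log k)$ through the more general problem of matroid caching, by
computing a fractional solution and rounding it online. Ibrahimpur et
al.~\cite{IPSVW22,IPSVW23} studied the closely related problem of caching with
reserves, and proved bounds logarithmic in the total size of the cache. They
too round a fractional algorithm, which is primal-dual in~\cite{IPSVW22} and
is based on marking with global and local phases in~\cite{IPSVW23}.

\begin{table}[ht]
\centering
\begin{tabular}{|llll|}
\hline
Source & Algorithms & Upper Bound & Lower Bound\\ \hline
\cite{MS04} & deterministic & $K$ & $K$\\
\cite{MS04} & randomized & $O(\log n\log k)$ & $H_K$\\
\cite{BCN14} & randomized & $O(\log n+\log k)$ & \\
Theorem~\ref{thm:rand} & randomized & $3H_K$ & \\ \hline
\end{tabular}
\caption{Bounds on the competitive ratio of $(n,k)$-companion caching.}
\label{table:results}
\end{table}

\paragraph*{Our Results:}
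We present a randomized algorithm that is $3H_K$-competitive for all $n$ and
$k$ (see Table~\ref{table:results}). The order of growth is that
of~\cite{BCN14}; our contribution is the algorithm and its proof. There is no
fractional solution to round, no accounting across phases, and no separate
lower bound on the optimum. Apart from elementary counting, the proof uses only
two facts about exponential random variables: they are memoryless, and the
maximum of $j$ independent ones of mean $1$ has mean $H_j$.
For completeness, Sections~\ref{sec:lb} and~\ref{sec:det} prove the other
bounds of~\cite{MS04}, by condensed versions of the arguments given there.
Section~\ref{sec:rand} does not depend on them.

Several ingredients have earlier sources. Ages refine the marks
of~\cite{KMRS88,FKLMSY91}, and the event that advances them is adapted from the
end-of-phase rule of~\cite{MS04}. Selecting a cache from deterministic layers
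by random priorities is the idea behind \textsc{OnlineMin}~\cite{BMN15}.
Filling the private slots first and the shared slots second, according to one
ranking, appears in the offline algorithm of~\cite{IPSVW22}. Our use of
exponential variables is akin to the perturbed leader method of Kalai and
Vempala~\cite{KV05}.

\section{The Problem}

We use the model of~\cite{MS04}. Here $n,k\ge1$, there are $m>n$ types, and
each type has at least $k+1$ items. Rearranging the cached items is free, a
requested item must enter the cache, and an item is loaded only when it is
requested. The state of the cache is therefore just a set of items. Define the
\emph{excess} of a set $S$ by
\[
 \ex(S)=\sum_{t}\max\bigl\{0,\ |\{e\in S: e\text{ has type }t\}|-k\bigr\}.
\]
Then $S$ fits in the cache if and only if $\ex(S)\le n$. We write $s=mk+n$ for
the number of slots, and $S+e$ and $S-e$ for adding and removing an item. We
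take the memory to be finite; the remark after the proof of
Theorem~\ref{thm:rand} removes this assumption.

A request for an uncached item is a \emph{fault}, and $\cost(\sigma)$ counts
the faults on the request sequence $\sigma$. An online algorithm is
\emph{$r$-competitive} if its expected cost on every fixed $\sigma$ is at most
$r\cdot\cost_{\opt}(\sigma)$ plus a constant independent of $\sigma$, where
{\opt} is an optimal offline algorithm. We may choose the initial cache of an
online algorithm freely: postponing the loading of each initial item until it
is requested adds at most $s$ faults.

\section{Lower Bounds on the Competitive Ratio}\label{sec:lb}

\begin{theorem}[\cite{MS04}]\label{thm:lb}
No deterministic algorithm has competitive ratio below $K$, and no randomized
algorithm has competitive ratio below $H_K$.
\end{theorem}
\begin{proof}
Restrict the requests to $k+1$ items from each of $n+1$ types. These $K+1$
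items do not fit together, but any $K$ of them do. The problem is thus paging
with $K$ slots and $K+1$ pages, for which the deterministic ratio is at least
$K$~\cite{ST85} and the randomized ratio is at least $H_K$~\cite{FKLMSY91}.
\end{proof}

\section{A Deterministic Algorithm}\label{sec:det}

\paragraph*{Algorithm \flush.}
Start with an empty cache $S$. On a fault on $e$, load $e$ if $S+e$ fits.
Otherwise \emph{flush}: let $C$ consist of the items of $S+e$ whose type has
more than $k$ items in $S+e$, evict $C-e$, and load $e$.

\begin{theorem}[\cite{MS04}]\label{thm:det}
The deterministic competitive ratio is exactly $K$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:lb}, it is enough to show that {\flush} is $K$-competitive.
At a flush, $e\in C$ and $\ex(C)=n+1$. So $C$ meets at most $n+1$ types, and
$|C-e|\le(n+1)k+n=K$. After the flush the cache has excess zero.

Let $A$ be the cache of {\opt}, and let {\opt} serve each request first. Since
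$e\in A$ and $C$ does not fit, each flush removes an item from $S\setminus A$.
This set is initially empty and gains items only when {\opt} evicts them. Hence
there are at most $\cost_{\opt}(\sigma)+s$ flushes. The number of faults
exceeds the number of evictions by at most $s$, so it is at most
$K(\cost_{\opt}(\sigma)+s)+s$.
\end{proof}

\section{A Randomized Algorithm}\label{sec:rand}

A linear order on the items determines a \emph{greedy cache}, as follows. The
first $k$ items of each type go in the main cache. All other items are called
\emph{surplus}, and the first $n$ surplus items go in the companion cache.
Note that a prefix $P$ of the order contains exactly $\ex(P)$ surplus items.

\paragraph*{Algorithm \age.}
Each item $e$ has a \emph{label} $X(e)$, drawn once and independently from the
exponential distribution of mean $1$, and an \emph{age} $a(e)\in\{0,1,2,3\}$.
Order the items by increasing age, and items of equal age by increasing label.
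(Labels are distinct with probability one.) The algorithm always holds the
greedy cache $B$ of this order.

Initially, the items of some fixed set that fills the cache have age $2$, and
all others have age $3$. Let $Z$ denote the current set of items of age $0$.
Call a type \emph{crowded} if more than $k$ of its items have age at most~$1$.
On a request for $e$:
\begin{description}
\item[Reset.] Set $a(e)\leftarrow0$.
\item[Aging.] If now $\ex(Z)=n$, then for all items $g$ of the currently
crowded types, simultaneously set $a(g)\leftarrow\min\{a(g)+1,3\}$.
\end{description}

\noindent Remarks:
\begin{enumerate}
\item The ages depend only on the requests, and not on the labels.
\item Before every request, $\ex(Z)<n$. Indeed, $Z$ is initially empty, a reset
raises $\ex(Z)$ by at most one, and aging brings it down to zero.
\end{enumerate}

\begin{theorem}\label{thm:rand}
Algorithm {\age} is $3H_K$-competitive. In particular, it is
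$O(\log n+\log k)$-competitive, and hence $O(\log n\log k)$-competitive.
\end{theorem}

\subsection{Basic Definitions and Proof Overview}

Fix $\sigma$ and a run of {\opt} on it, and let $A$ be the current cache of
{\opt}. Write $a(S)$ and $X(S)$ for the sums of the ages and of the labels over
a set $S$. The potential is
\[
 \Phi=H_K\bigl(a(A)-a(B)\bigr)-X(B).
\]
We let {\opt} serve each request first. A fault of {\opt} raises $\Phi$ by at
most $3H_K$. We show that the expected drop in $\Phi$ pays for a reset
(Proposition~\ref{prop:reset}), and that aging is free
(Proposition~\ref{prop:aging}). Expectations are over the labels, with no
conditioning on earlier hits and faults.

\begin{definition}
Let $e$ have type $t$. Call a set of items other than $e$ \emph{blocking} if it
has at least $k$ items of type $t$ and has excess at least $n$. In the order
with $e$ removed, the last item of the shortest blocking prefix is the
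\emph{rival} of $e$.
\end{definition}

The rival exists, because type $t$ has at least $k$ items besides $e$, and each
of the $m-1\ge n$ other types has a surplus item. The next lemma is an instance
of the exchange property of greedy bases in a matroid. We check it directly.

\begin{lemma}\label{lem:rival}
Let $G$ be the greedy cache of the order with $e$ removed, and let $f$ be the
rival of $e$. Then $f\in G$. If $e$ is inserted after $f$, the greedy cache is
$G$. If $e$ is inserted before $f$, it is $G-f+e$.
\end{lemma}
\begin{proof}
In the order without $e$, let $u$ be the $k$th item of the type of $e$, and let
$v$ be the $n$th surplus item. Both lie in $G$, and $f$ is the later of the
two. If $e$ is inserted before $u$, then $e$ enters the main cache and $u$
becomes surplus, so the later of $u$ and $v$ is left out. If $e$ is inserted
after $u$, then $e$ is surplus, so the later of $e$ and $v$ is left out. This
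is $e$ if $e$ follows $f$, and is $v=f$ otherwise.
\end{proof}

\subsection{Analysis of the Competitive Ratio for Algorithm \age}

\begin{proposition}\label{prop:reset}
After the reset of $e$, we have $e\in B$. The set $B$ is unchanged on a hit,
and exchanges one item for $e$ on a fault. Moreover,
$\Pr[\text{fault}]+E[\Delta\Phi]\le0$.
\end{proposition}
\begin{proof}
Let $f$ be the rival of $e$, which the reset does not affect. Since
$\ex(Z)<n$, no set of items of age $0$ is blocking, so $a(f)\ge1$. Thus $e$
precedes $f$ after the reset. By Lemma~\ref{lem:rival}, either $e$ already
preceded $f$, the request is a hit and $B$ is unchanged, or the request is a
fault and $e$ replaces $f$.

Below, $a(e)$ is the age before the reset. As $e\in A$, the sum $a(A)$ drops by
$a(e)$. On a hit so does $a(B)$, and $\Delta\Phi=0$. On a fault $a(B)$ drops by
$a(f)$, and $\Phi$ drops by
\[
 D=H_K\bigl(a(e)-a(f)\bigr)+X(e)-X(f).
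\]
It remains to show that $E[D\mid\text{fault}]\ge1$ whenever a fault is
possible.

Although $f$ is random, its age is not: $a(f)$ is the least $j$ such that the
items other than $e$ of age at most $j$ form a blocking set. If $a(f)>a(e)$
there is no fault, which leaves two cases.

\emph{Case 1: $a(f)=a(e)$.} A fault occurs exactly when $X(e)>X(f)$. The label
$X(f)$ is determined by the labels of the items other than $e$, so it is
independent of $X(e)$. By memorylessness,
\[
 E[D\mid\text{fault}]=E\bigl[X(e)-X(f)\bigm| X(e)>X(f)\bigr]=1.
\]

\emph{Case 2: $a(f)<a(e)$.} The fault is certain. Without looking at the
labels, choose a blocking set $C$ of items of age at most $a(f)$, as the union
of $k$ items of the type of $e$ and a minimal set of excess $n$. The latter set
meets at most $n$ types, so $|C|\le k+nk+n=K$. Let $g$ be the last item of $C$
in the order. The prefix ending at $g$ (with $e$ removed) is blocking, so $f$
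does not come after $g$. Since $a(g)\le a(f)$, this forces $X(f)\le X(g)$.
Therefore
\[
 E[X(f)]\le E\Bigl[\max_{h\in C}X(h)\Bigr]=H_{|C|}\le H_K,
\]
and $E[D]\ge H_K+1-H_K=1$.
\end{proof}

\begin{proposition}\label{prop:aging}
Aging does not change $B$ and does not increase $\Phi$.
\end{proposition}
\begin{proof}
Let $c$ be the number of crowded types. Before aging, $Z$ is a prefix of excess
$n$, so the companion cache holds precisely the surplus items of age $0$, all
of which have crowded types. The first $k$ items of a crowded type have age at
most~$1$. Thus $B$ has exactly $ck+n$ items of crowded types, and each has age
at most~$1$.

Within a crowded type, the items of age at most $1$ keep their relative order
and stay ahead of the others. Within any other type nothing changes. So the
main cache and the set of surplus items are preserved. After aging, the $n$
items of the companion cache have age $1$, while every other surplus item has
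age at least $2$. For a crowded type, this is because the item had age at least
$1$ before. For any other type, it is because all items of age at most $1$ are
in the main cache. So the companion cache is preserved too.

Consequently $X(B)$ is unchanged and $a(B)$ grows by exactly $ck+n$. The set
$A$ fits in the cache, so it has at most $ck+n$ items of crowded types, and
$a(A)$ grows by at most $ck+n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
By Propositions~\ref{prop:reset} and~\ref{prop:aging}, {\age} serves every
request and loads an item only on a fault. When {\opt} loads an item, $a(A)$
grows by at most $3$, and its evictions do not increase $a(A)$. Summing over
all steps gives
\[
 E[\cost_{\age}(\sigma)]\le 3H_K\cost_{\opt}(\sigma)
   +E[\Phi_{\mathrm{start}}]-E[\Phi_{\mathrm{end}}].
\]
To bound the last two terms, note that $a(A)$ and $a(B)$ lie in $[0,3s]$. Also,
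given the other labels, Lemma~\ref{lem:rival} shows that $e\in B$ exactly when
$X(e)$ is below some threshold in $[0,\infty]$. Hence
$E[X(e)\mathbf 1_{e\in B}]\le\Pr[e\in B]$, and summing over $e$ gives
$0\le E[X(B)]\le s$. The two terms therefore contribute at most $6sH_K+s$.
\end{proof}

\noindent\emph{Remark.} The proofs of the two propositions show that no cached
item ever has age $3$. So items outside the initial cache have no influence
until they are requested, and their labels can be drawn at that time. As the
additive constant does not depend on the number of items, the theorem also
holds for an infinite memory: for each $\sigma$, apply it to a finite part of
the memory that contains the initial caches, the requested items, and at least
$k+1$ items of each type.

\medskip
Together with Theorem~\ref{thm:lb}, we obtain:

\begin{corollary}
The randomized competitive ratio of $(n,k)$-companion caching lies between
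$H_K$ and $3H_K$, where $K=(n+1)(k+1)-1$.
\end{corollary}

\section{Concluding Remarks}

The algorithms of~\cite{MS04} prefer to evict an item of the requested type
when that type is absent from the companion cache, and it is shown there that
this preference costs $\Omega(\log n\log k)$. Algorithm {\age} avoids the loss
by letting items of equal age compete across types in a single random order.
We do not know whether the factor $3$ can be removed, that is, whether the
randomized ratio is exactly $H_K$. Our analysis also does not address the
particular algorithm \textsf{CW}, which Mendel and Seiden conjectured to be
$O(\log n+\log k)$-competitive.

\end{document}
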